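\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Ro}{\mathring{R}}
\newcommand{\db}{\overline{\nabla}}
\newcommand{\Db}{\overline{\Delta}}
\newcommand{\ve}[1]{\mathbf{#1}}

\title[Smooth extremal horizons]{Uniqueness of the extremal Schwarzschild--de Sitter spacetime without analyticity}
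\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth four-dimensional vacuum spacetime with positive cosmological constant which contains a static degenerate Killing horizon with compact cross-section is, near the horizon, locally isometric to the extremal Schwarzschild--de Sitter or the Nariai spacetime. In every dimension, we determine exactly which Einstein cross-sections are rigid in this sense. We also show that a smooth solution is real-analytic near any degenerate horizon of de Sitter type, rotating or not, although its Killing field is spacelike on both sides.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{vacuum spacetime with positive cosmological constant} is a Lorentzian manifold $(M,g)$ of dimension $n+2\geq 4$ satisfying
\begin{equation}\label{eq:ein}
\Rc(g)=\lambda g,\qquad \lambda>0.
\end{equation}
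A null hypersurface $\Hc\subset M$ is a \emph{Killing horizon} if some Killing field $K$ is nonzero and normal to it at each of its points. The horizon is \emph{degenerate}, or \emph{extremal}, if $d(g(K,K))=0$ along $\Hc$. We will always assume that $\Hc$ has a \emph{cross-section}, that is, a closed connected hypersurface $S\subset\Hc$ transverse to $K$.

Let $N$ be the null normal of $S$ with $g(N,K)=1$. Transporting $N$ by the flow of $K$ and following the geodesics it generates gives the Gaussian null coordinates of \cite{MI}. In these, $K=\partial_v$, $\Hc=\{r=0\}$, and
\begin{equation}\label{eq:gnc}
g=r^2F\,dv^2+2\,dv\,dr+2r\,h\,dv+\gamma ,
\end{equation}
where $F$, $h$, $\gamma$ are a function, a one-form and a metric on $S$ depending smoothly on $r$. Since nothing depends on $v$, we regard $g$ as a metric on $\RR\times(-\epsilon,\epsilon)\times S$, and we decrease $\epsilon$ whenever convenient. Two such spacetimes are \emph{equivalent} if there is an isometry between neighborhoods of their horizons which matches the horizons and the Killing fields.

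The values $F_0$, $h_0$, $\gamma_0$ at $r=0$ are the \emph{horizon data}. They satisfy (see \cite{KuL})
\begin{equation}\label{eq:nh}
\Rc(\gamma_0)=\tfrac12h_0\otimes h_0-\operatorname{sym}\db h_0+\lambda\gamma_0,\qquad
F_0=\tfrac12|h_0|^2-\tfrac12\dv h_0+\lambda ,
\end{equation}
where $\db$ is the connection of $\gamma_0$.

\subsection{The uniqueness problem for extremal black holes}
The classical black hole uniqueness theorems, surveyed in \cite{CCH}, concern asymptotically flat spacetimes. Much less is known when $\lambda>0$, even for static solutions; see, for example, \cite{BCM}. Degenerate horizons offer a local approach, because \eqref{eq:nh} is a closed system on $S$. Chru\'sciel, Reall and Tod \cite{CRT} classified its static solutions for $n=2$, and Dunajski and Lucietti \cite{DL} proved that $\gamma_0$ has a Killing field whenever $h_0$ is not exact.

The next question is which spacetimes contain a given horizon. Li and Lucietti \cite{LL} showed that the first transverse derivative of the metric lies, modulo gauge, in a finite-dimensional space. Katona and Lucietti \cite{KaL} then determined all of the transverse derivatives at a static horizon with maximally symmetric cross-section. They concluded that a \emph{real-analytic} solution of \eqref{eq:ein} containing such a horizon is locally extremal Schwarzschild--de Sitter or Nariai.

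\subsection{The role of analyticity}
Analyticity is usually justified by ellipticity. A vacuum metric is analytic where it has a timelike Killing field \cite{MzH}, and for static metrics this persists up to a nondegenerate horizon \cite{Ch}. In the setting of \cite{KaL}, however, $K$ is \emph{spacelike} on both sides of $\Hc$. The equations for $K$-invariant metrics are then hyperbolic, and these arguments do not apply at any point near the horizon.

For nondegenerate horizons, analyticity has been removed from several rigidity theorems, for instance by Alexakis, Ionescu and Klainerman \cite{AIK} and by Petersen and R\'acz \cite{PR}. Their proofs use a bifurcation surface or a nonzero surface gravity, and a degenerate horizon has neither. Our purpose is to remove the hypothesis from the theorem of Katona and Lucietti, and to explain why it is redundant.

\subsection{Smooth spacetimes with a degenerate horizon}
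We call the horizon \emph{static} if $dh_0=0$, as is the case when $K$ is hypersurface-orthogonal. We call it \emph{nonrotating} if $h_0=0$. In the latter case \eqref{eq:nh} says that $F_0=\lambda$ and $\Rc(\gamma_0)=\lambda\gamma_0$. Each such Einstein metric is the cross-section of the solutions
\begin{equation}\label{eq:gc}
\begin{gathered}
\hat g_c=-c^{-2}V(1+cr)\,dv^2+2\,dv\,dr+(1+cr)^2\gamma_0,\\
V(R)=\frac{\lambda}{n-1}-\frac{2\lambda}{(n^2-1)R^{n-1}}-\frac{\lambda R^2}{n+1}.
\end{gathered}
\end{equation}
Here $V(1)=V'(1)=0$ and $V''(1)=-2\lambda$, so the family extends to $c=0$ as the product $\hat g_0=\lambda r^2dv^2+2\,dv\,dr+\gamma_0$. When $S$ is a round sphere, $\hat g_c$ is extremal Schwarzschild--de Sitter for $c\neq0$ and Nariai for $c=0$.

Let $\Delta_E=-\Db-2\Ro$ be the Einstein operator of $\gamma_0$ on symmetric two-tensors, with signs fixed by $\Db\leq0$ and $\Ro\gamma_0=\Rc(\gamma_0)$.

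\begin{definition}\label{def:res}
An integer $j\geq1$ is a \emph{resonance} of $(S,\gamma_0)$ if
\[
\Delta_E\sigma=-\lambda j(j+1)\sigma
\]
has a nonzero trace-free, divergence-free solution $\sigma$.
\end{definition}

There are at most finitely many resonances, and they are the only obstruction to uniqueness.

\begin{theorem}\label{thm:main}
Let $(S,\gamma_0)$ be closed and connected, with $\Rc(\gamma_0)=\lambda\gamma_0$.
\begin{enumerate}
\item[(a)] If there is no resonance, then every smooth solution of \eqref{eq:ein} having a nonrotating degenerate horizon with cross-section $(S,\gamma_0)$ is equivalent to $\hat g_c$ for some $c\in\RR$.
\item[(b)] If there is a resonance, then some such solution is equivalent to no $\hat g_c$.
\end{enumerate}
\end{theorem}

The spacetime is not assumed to be static, to have a second Killing field, or to satisfy any global condition. Case (b) does occur. On a product $S^{n_1}\times S^{n_2}$ of spheres with the same Einstein constant, the parallel tensor $n_2\gamma_1-n_1\gamma_2$ shows that $j=1$ is a resonance. Part (a) contains the smooth form of the theorem of \cite{KaL}.

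\begin{corollary}\label{cor:main}
Let $g$ be a smooth solution of \eqref{eq:ein} with a static degenerate horizon. Suppose that $\dim M=4$, or that $\gamma_0$ has constant sectional curvature. Then $g$ is equivalent to some $\hat g_c$. In particular, near the horizon it is locally isometric to extremal Schwarzschild--de Sitter or to Nariai.
\end{corollary}

Our second theorem requires neither staticity nor a spectral condition. We say that a degenerate horizon is of \emph{de Sitter type} if it has a smooth $K$-invariant defining function $\rho$ satisfying
\begin{equation}\label{eq:ds}
g(d\rho,d\rho)\leq-\delta\rho^2
\end{equation}
near $\Hc$ for some $\delta>0$. Nonrotating horizons are of this type. So is the Kerr--de Sitter horizon formed when the event and cosmological horizons merge at a double root of the radial polynomial.

\begin{theorem}\label{thm:an}
A smooth solution of \eqref{eq:ein} with a degenerate horizon of de Sitter type is equivalent to one in which the metric, the Killing field and the horizon are real-analytic.
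\end{theorem}

Both theorems concern a neighborhood of the horizon. We make no claim about horizons for which \eqref{eq:ds} fails, such as that of extremal Kerr.

\subsection{Overview of the proof}
In the variable $t=\log|r|$, each side of the horizon becomes, modulo $K$, a half-cylinder $(-\infty,t_0)\times S$. Condition \eqref{eq:ds} makes $t$ a time function on it.

\subsubsection{Determining the Taylor series}
In Section \ref{sec:norm} we choose a frame in which the geometry is bounded along this cylinder. In Section \ref{sec:red} we show that, without resonances, $g$ agrees with some $\hat g_c$ to infinite order. This step is the induction of \cite{KaL}, carried out for a general Einstein cross-section.

\subsubsection{Prolonging the system}
In Section \ref{sec:sys} we prove that two solutions which agree to infinite order coincide. To avoid choosing a hyperbolic gauge, we couple a wave inequality for the difference of the curvatures to transport inequalities for the frames and connections. Such systems were developed for the Einstein equations in \cite{Al,Bi,WY,IK} and for the Ricci flow in \cite{Ko}, and were applied along cylindrical ends of Ricci solitons in \cite{KW}. Our use of parallel frames follows \cite{Al,WY}.

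\subsubsection{Summing the Taylor series}
On a circle $|r|=\mathrm{const}$ in the complex plane, $t$ varies in the imaginary direction and the reduced Einstein equations are elliptic. In Section \ref{sec:an} we use this to show that, in a suitable gauge, every formal solution converges. Together with the previous step this gives Theorem \ref{thm:an}. In Section \ref{sec:res} it gives the examples of Theorem \ref{thm:main}(b).

\section{Normalizing the metric}\label{sec:norm}

It is useful to allow the normalization $g(N,K)=\Gamma$, where $\Gamma$ is a positive function on $S$. This substitutes $\Gamma r$ for $r$ in \eqref{eq:gnc} and gives, with new $F$ and $h$, the \emph{normal form}
\begin{equation}\label{eq:nf}
g=F(\theta^1)^2+2\Gamma\theta^0\theta^1+2h\,\theta^1+\gamma,
\qquad \theta^0=\frac{dr}{r},\quad\theta^1=r\,dv.
\end{equation}
With $a,b$ denoting directions in $S$, the inverse metric has
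\[
g^{00}=\Gamma^{-2}(|h|_\gamma^2-F),\qquad g^{0a}=-\Gamma^{-1}h^a,\qquad g^{ab}=\gamma^{ab}.
\]
If \eqref{eq:ds} holds, we may choose $\Gamma$ so that $\pm\rho/r=1+O(r)$. Then
\begin{equation}\label{eq:hyp}
g^{00}<0\quad\text{at } r=0 .
\end{equation}
This is a $C^1$-open condition on $\Gamma$. For a nonrotating horizon we always take $\Gamma=1$, and then $g^{00}=-\lambda$ at $r=0$.

\subsection{Regular tensors}
The vector fields dual to $\theta^0,\theta^1$ are $T_0=r\partial_r$ and $T_1=r^{-1}\partial_v$. A $K$-invariant tensor field on $\{r\neq0\}$ will be called \emph{regular} if its components relative to $\RR T_0\oplus\RR T_1\oplus TS$ extend smoothly across $r=0$. Taylor series and the notation $O(r^j)$ refer to these components. Norms are taken in $(\theta^0)^2+(\theta^1)^2+\gamma_0$. We extend $\db$ by declaring $T_0,T_1$ parallel, and a dot denotes $r\partial_r$ applied to components.

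The metric \eqref{eq:nf} and its inverse are regular. Since $[T_0,T_1]=-T_1$, Koszul's formula shows that the connection $\nabla$ of any such metric preserves regularity. More precisely, for regular $Z$ and $X\in TS$, the tensors
\begin{equation}\label{eq:conn}
\nabla_{T_0}Z-\dot Z,\qquad\nabla_{T_1}Z,\qquad\nabla_XZ-\db_XZ
\end{equation}
are linear algebraic expressions in $Z$ with regular coefficients. Therefore the curvature is regular, and
\begin{equation}\label{eq:box}
\Box Z=g^{00}\ddot Z+2g^{0a}\db_a\dot Z+g^{ab}\db_a\db_bZ+\ell(Z,\dot Z,\db Z),
\end{equation}
where $\ell$ is linear with regular coefficients.

Freezing the components of $g$ at $r=0$ gives the \emph{near-horizon metric} $g_0$. Put $\Ec(g)=-2(\Rc(g)-\lambda g)$. Since $\Ec(g)$ involves $r$-derivatives only through $r\partial_r$, the equation $\Ec(g)=0$ implies $\Ec(g_0)=0$. For the same reason, if $g'=g+r^jk+O(r^{j+1})$, where $j\geq1$ and $k$ has components independent of $r$, then
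\begin{equation}\label{eq:lead}
\Ec(g')=\Ec(g)+D\Ec_{g_0}(r^jk)+O(r^{j+1}).
\end{equation}
The analogous formula holds for the regular vector field
\[
W(g)=\tr_g(\nabla^g-\nabla^{g_0}).
\]

\subsection{Changes of coordinates}
For $j\geq1$, let $\Gc_j$ consist of the germs along $\Hc$ of diffeomorphisms
\[
\Phi(v,r,x)=\big(v+a(r,x),\,r\,b(r,x),\,y(r,x)\big)
\]
for which, with some functions $\xi^0,\xi^1$ and vector field $\xi'$ on $S$,
\[
a=r^{j-1}\xi^1+O(r^j),\quad b=1+r^j\xi^0+O(r^{j+1}),\quad y=\exp_x\big(r^j\xi'+O(r^{j+1})\big).
\]
We call $r^j\xi$, where $\xi=\xi^0T_0+\xi^1T_1+\xi'$, the \emph{leading part} of $\Phi$. It can be prescribed arbitrarily. From $\Phi^*\theta^0=\theta^0+d\log b$ and $\Phi^*\theta^1=b(\theta^1+r\,da)$, we see that $\Phi^*$ preserves regularity and that
\begin{equation}\label{eq:gauge}
\Phi^*g=g+\Lc_{r^j\xi}\,g_0+O(r^{j+1}).
\end{equation}
The middle term is $O(r^j)$, so $g_0$ is unchanged. For $j\geq2$, $\Phi$ fixes $\Hc$ pointwise.

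Along $\Hc$ we have $g(K,\cdot)=\Gamma\,dr$. An equivalence between two metrics with this property, and with the same $\Gamma$, therefore belongs to $\Gc_1$ if it induces the identity on $S$. In particular, this applies to the change of normal coordinates caused by replacing $S$ with another cross-section $\{v=f(x)\}$. Thus the horizon data do not depend on the cross-section.

\subsection{The linearized equations}
Using the metric $g_0$, define
\[
\Pc k=\Box k+2\Ro k,\qquad \Vc X=\Box X+\lambda X,\qquad \beta(k)=\dv k-\tfrac12d\tr k .
\]
The standard variation formulas \cite{Be} read
\begin{equation}\label{eq:lin}
D\Ec_{g_0}(k)=\Pc k-\Lc_{\beta(k)^\sharp}g_0,\qquad DW_{g_0}(k)=\beta(k)^\sharp,\qquad\beta(\Lc_Xg_0)^\sharp=\Vc X .
\end{equation}
The relations $\Pc(r^jk)=r^j\Pc_jk$ and $\Vc(r^j\xi)=r^j\Vc_j\xi$ define operators on $S$. By \eqref{eq:box}, their principal part is $\Db$, so they are elliptic of index zero.

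When the horizon is nonrotating, $g_0=g_2+\gamma_0$ is a product, with
\[
g_2=\lambda r^2dv^2+2\,dv\,dr=\lambda\theta^+\theta^-,\qquad\theta^+=\theta^1,\quad\theta^-=\theta^1+\tfrac2\lambda\theta^0,
\]
and the operators can be computed.

\begin{lemma}\label{lem:ind}
Suppose the horizon is nonrotating, and put $\lambda_j=\lambda j(j+1)$. Then $\Pc_j$ preserves each of the following types of tensor, and acts on the coefficient by
\[
\begin{array}{ll}
\Db+2\lambda-\lambda_j&\text{for }\phi\,(\theta^\pm)^2\text{ and }\phi\,g_2,\quad \phi\in C^\infty(S),\\
\Db+\lambda-\lambda_j&\text{for }\omega\,\theta^\pm,\quad\omega\text{ a one-form on }S,\\
-\Delta_E-\lambda_j&\text{for symmetric two-tensors on }S.
\end{array}
\]
The operator $\Vc_j$ acts by $\Db+2\lambda-\lambda_j$ on $\xi^0$ and $\xi^1$, and by $\Db+\lambda-\lambda_j$ on $\xi'$.

Any solution of $\Delta_E\sigma=-\lambda_j\sigma$ with $j\geq1$ is divergence-free and has constant trace, and the trace vanishes if $j\geq2$. Consequently, for $j\geq2$, $\Vc_j$ is invertible, and $\Pc_j$ is invertible unless $j$ is a resonance.
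\end{lemma}

\begin{proof}
For $g_2$ we have $(dv)^\sharp=\partial_r$, $\nabla dv=\lambda r\,dv\otimes dv$, and $\Box f=-\lambda(r^2f')'$ for $f=f(r)$. Hence
\[
\Box(f\,dv^{\otimes p})=(\Box f+2p\lambda rf'+p\lambda f)\,dv^{\otimes p}.
\]
With $f=r^{j+p}$, this shows that $\Box$ multiplies $r^j(\theta^+)^{\otimes p}$ by $\lambda p^2-\lambda_j$. The same is true for $\theta^-$, because the isometry $(v,r)\mapsto(2/(\lambda r)-v,r)$ of $\{r\ne0\}$ exchanges $\theta^+$ and $-\theta^-$. The operator $\Ro$ multiplies $g_2$ by $\lambda$, multiplies $(\theta^\pm)^2$ by $-\lambda$, and annihilates $\omega\,\theta^\pm$. This gives the formulas.

On an Einstein manifold, the trace and the divergence intertwine the Lichnerowicz Laplacian $\Delta_E+2\lambda$ with the Hodge Laplacian. So $\tr\sigma$ and $\dv\sigma$ satisfy the eigenvalue equation of the latter with eigenvalue $2\lambda-\lambda_j$. This number is negative for $j\geq2$ and zero for $j=1$. Since $\Rc(\gamma_0)>0$, there are no nonzero harmonic one-forms, and the remaining claims follow.
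\end{proof}

\section{Reduction to a problem of unique continuation}\label{sec:red}

The passage from Taylor series to metrics rests on the following statement, whose proof occupies Section \ref{sec:sys}.

\begin{theorem}\label{thm:uc}
Let $g$ and $g'$ be smooth solutions of \eqref{eq:ein} in the normal form \eqref{eq:nf}, with the same $\Gamma$, and assume \eqref{eq:hyp}. If $g-g'=O(r^j)$ for every $j$, then $g=g'$ near $\Hc$.
\end{theorem}

To apply it, we first compute the Taylor series at a nonrotating horizon. Versions of the following equations appear in \cite{LL,KaL}.

\begin{lemma}\label{lem:eqs}
Suppose the horizon is nonrotating, $j\geq1$, and
\[
k=r^{j+2}\phi\,dv^2+2r^{j+1}\omega\,dv+r^j\sigma
\]
satisfies $D\Ec_{g_0}(k)=0$, where $\phi,\omega,\sigma$ are tensors on $S$. Then, with $s=\tr\sigma$,
\begin{gather}
(j-1)s=0,\qquad(\Delta_E+\lambda_j)\sigma=-\db^2s,\label{eq:s}\\
(j+1)\omega=ds-\dv\sigma,\qquad(j+2)\phi=-\dv\omega-\tfrac12\lambda js.\label{eq:om}
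\end{gather}
\end{lemma}

\begin{proof}
The components of $\beta=\beta(k)$ are
\begin{gather*}
\beta_r=-\tfrac j2r^{j-1}s,\qquad\beta_v=r^{j+1}\big((j+2)\phi+\dv\omega\big),\\
\beta|_{TS}=r^j\big((j+1)\omega+\dv\sigma-\tfrac12ds\big).
\end{gather*}
By \eqref{eq:lin}, $(\Pc k)_{\mu\nu}=\nabla_\mu\beta_\nu+\nabla_\nu\beta_\mu$, and by Lemma \ref{lem:ind}, $(\Pc k)(\partial_r,\cdot)=0$. The $rr$-component gives $\partial_r\beta_r=0$, that is, $(j-1)s=0$. The $ra$-component gives $\partial_r\beta_a+\partial_a\beta_r=0$, which is the formula for $\omega$. The trace with respect to $g_2$ gives $\partial_r(\beta_v-\lambda r^2\beta_r)=0$, which is the formula for $\phi$. We now have $\beta|_{TS}=\frac12r^jds$, so the $ab$-component reads $-(\Delta_E+\lambda_j)\sigma=\db^2s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a), assuming Theorem \ref{thm:uc}]
By \eqref{eq:lead}, the first-order term $(\phi,\omega,\sigma)$ of $g-g_0$ satisfies Lemma \ref{lem:eqs} with $j=1$.

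We first make $s$ constant. Passing to the cross-section $\{v=f(x)\}$ changes the normal form by an element of $\Gc_1$ with leading part $X=f\partial_v+r^2\xi^0\partial_r+r\xi'$. Both normal forms have vanishing $ra$-components, so \eqref{eq:gauge} gives
\[
0=(\Lc_Xg_0)_{ra}=\xi'_a+\partial_af .
\]
Thus $\sigma$ is replaced by $\sigma-2\db^2f$ and $s$ by $s-2\Db f$. We choose $f$ so that the new $s$ is a constant, which we write as $2nc$.

Now \eqref{eq:s} gives $\Delta_E\sigma=-2\lambda\sigma$, an equation also satisfied by $\gamma_0$. By Lemma \ref{lem:ind}, $\sigma-2c\gamma_0$ is trace-free and divergence-free. It vanishes because $1$ is not a resonance. Equations \eqref{eq:om} determine $\omega$ and $\phi$ from $\sigma$, and they hold for $\hat g_c$ as well. Hence $g-\hat g_c=O(r^2)$.

Suppose that $g-\hat g_c=O(r^j)$ with $j\geq2$. By \eqref{eq:lead}, its term of order $j$ satisfies Lemma \ref{lem:eqs}. Then $s=0$ and $\Delta_E\sigma=-\lambda_j\sigma$. Since $j$ is not a resonance, Lemma \ref{lem:ind} gives $\sigma=0$, and \eqref{eq:om} gives $\omega=0$ and $\phi=0$. By induction, $g$ and $\hat g_c$ agree to infinite order. Theorem \ref{thm:uc} shows that they are equal near $\Hc$.
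\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We recall why $h_0=0$; for $n=2$ this is due to \cite{CRT}. Integrating the trace of \eqref{eq:nh} shows that $\gamma_0$ has positive total scalar curvature. Under either hypothesis it follows that $b_1(S)=0$, so $h_0=-2\,d\log\psi$ with $\psi>0$. Equation \eqref{eq:nh} becomes
\begin{equation}\label{eq:psi}
2\db^2\psi=\psi\,(\Rc(\gamma_0)-\lambda\gamma_0).
\end{equation}
If $\gamma_0$ has constant curvature, then $\Db\psi$ is a constant multiple of $\psi>0$, and so $\psi$ is constant.

If $n=2$ and $\kappa$ is the Gauss curvature, the divergence of \eqref{eq:psi} gives $\kappa=\lambda/3+C\psi^{-3}$ for a constant $C$. The field $\db\psi$ is conformal, so $\int_S\langle\db\kappa,\db\psi\rangle=0$ by the Kazdan--Warner identity \cite{BE}. Thus $C=0$ or $\psi$ is constant. In both cases $\kappa$ is constant, and the previous argument applies.

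Hence $h_0=0$ and $\gamma_0$ has constant curvature $\kappa>0$. On trace-free tensors $\Delta_E=-\Db+2\kappa$ is positive, so there are no resonances and Theorem \ref{thm:main}(a) applies.
\end{proof}

\section{The prolonged system}\label{sec:sys}

Throughout this section, $g$ and $g'$ are as in Theorem \ref{thm:uc}. Their connections are $\nabla,\nabla'$ and their curvature tensors are $R,R'$. A smooth $K$-invariant tensor which vanishes to infinite order on $\Hc$ is regular, and it vanishes to infinite order as a regular tensor too.

\subsection{Definition of the system}
In \eqref{eq:nf}, $g_{rr}=0$ and the components $g_{r\mu}$ are independent of $r$. Hence $\partial_r$ is a geodesic vector field for both metrics. Define an endomorphism $\Pi$ of the tangent bundle by
\[
\nabla'_{\partial_r}(\Pi Y)=\Pi\,\nabla_{\partial_r}Y,\qquad\Pi|_{\Hc}=\Id .
\]
This is a nonsingular linear ODE along the $r$-lines. Its solution is smooth and $K$-invariant, and
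\[
g'(\Pi\,\cdot,\Pi\,\cdot)=g,\qquad\Pi\,\partial_r=\partial_r .
\]
Since $\nabla'-\nabla$ vanishes to infinite order, so does $\Pi-\Id$. Set
\begin{gather*}
Q=\Pi^{-1}-\Id,\qquad D=\Pi^{-1}\circ\nabla'\circ\Pi=\nabla+A,\\
\tilde R(X,Y)=\Pi^{-1}R'(\Pi X,\Pi Y)\Pi .
\end{gather*}
By construction,
\begin{equation}\label{eq:rad}
QT_0=0,\qquad A_{T_0}=0 .
\end{equation}
The unknowns of our system are
\[
\ve X=\tilde R-R,\qquad\ve Y=(Q,A,\nabla Q,\nabla A).
\]
They are regular and vanish to infinite order at $r=0$.

\begin{proposition}\label{prop:sys}
There is a constant $C$ such that, for small $r\neq0$,
\begin{equation}\label{eq:sys}
|\Box\ve X|\leq C(|\ve X|+|\ve Y|),\qquad|\nabla_{T_0}\ve Y|\leq C(|\ve X|+|\nabla\ve X|+|\ve Y|).
\end{equation}
\end{proposition}

\begin{proof}
The vanishing of the torsion of $\nabla'$ and the formula for the curvature of $D$ take the form
\begin{gather*}
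(\nabla_XQ)Y-(\nabla_YQ)X+A_X(Y+QY)-A_Y(X+QX)=0,\\
(\nabla_XA)_Y-(\nabla_YA)_X+[A_X,A_Y]=\tilde R(X+QX,Y+QY)-R(X,Y).
\end{gather*}
Differentiating \eqref{eq:rad} gives $(\nabla_YQ)T_0=-Q\nabla_YT_0$ and $(\nabla_YA)_{T_0}=-A_{\nabla_YT_0}$. Taking $X=T_0$ above, we obtain
\begin{equation}\label{eq:ode}
\begin{split}
(\nabla_{T_0}Q)Y&=-Q\nabla_YT_0+A_YT_0,\\
(\nabla_{T_0}A)_Y&=-A_{\nabla_YT_0}+\ve X(T_0,Y)+\tilde R(T_0,QY).
\end{split}
\end{equation}
The tensors $T_0$, $R$, $\tilde R$, $\Pi$ and their covariant derivatives are regular, hence bounded. For any $Z$, the difference $\nabla_{T_0}\nabla Z-\nabla\nabla_{T_0}Z$ is a sum of contractions of $\nabla T_0\otimes\nabla Z$ and $R\otimes T_0\otimes Z$. The second inequality therefore follows from \eqref{eq:ode} and its covariant derivative.

By the Bianchi identities, the curvature of a solution of \eqref{eq:ein} satisfies $\Box R=q_g(R)$, where $q_g$ is a universal quadratic polynomial formed from $\lambda$ and metric contractions. We pull back the equation for $R'$ by the pointwise isometry $\Pi$. Under this operation, the covariant derivative of $g'$ becomes the operator
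\[
\mathcal D_X=D_{\Pi X}=\nabla_X-\nabla_{\Pi QX}+A_{\Pi X}.
\]
Thus $\tr_g\mathcal D\mathcal D\tilde R=q_g(\tilde R)$, and
\[
\Box\ve X=q_g(\tilde R)-q_g(R)-(\tr_g\mathcal D\mathcal D-\Box)\tilde R .
\]
The first difference is bounded by $C|\ve X|$. Every term of the second is a product of bounded factors with one of $Q$, $A$, $\nabla Q$, $\nabla A$. This proves the first inequality.
\end{proof}

\subsection{Vanishing of the solution}

\begin{proof}[Proof of Theorem \ref{thm:uc}]
Fix a side of the horizon and put $t=\log|r|$, so that a dot is $\partial_t$. By \eqref{eq:hyp}, there is $t_0$ such that $-g^{00}$ and $(g^{ab})$ are uniformly positive for $t\leq t_0$. For such $t$, define
\[
E(t)=\int_S\Big(-g^{00}|\dot{\ve X}|^2+g^{ab}\langle\db_a\ve X,\db_b\ve X\rangle+|\ve X|^2+|\ve Y|^2\Big)\,d\mu_{\gamma_0}.
\]
By \eqref{eq:conn}, \eqref{eq:box} and \eqref{eq:sys}, both $\dot{\ve Y}$ and
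\[
\ve F=g^{00}\ddot{\ve X}+2g^{0a}\db_a\dot{\ve X}+g^{ab}\db_a\db_b\ve X
\]
have $L^2(S)$-norm at most $CE^{1/2}$. The derivatives of the coefficients in $t$ and along $S$ are bounded. Differentiating $E$ and integrating by parts therefore gives
\[
\dot E\leq\int_S\Big(-2\langle\ve F,\dot{\ve X}\rangle+2g^{0a}\db_a|\dot{\ve X}|^2\Big)\,d\mu_{\gamma_0}+CE\leq C'E ,
\]
where the last step uses a second integration by parts. So $e^{-C't}E(t)$ is nonincreasing. It tends to zero as $t\to-\infty$, because $\ve X$ and $\ve Y$ vanish to infinite order. Hence $E=0$ for $t\leq t_0$. In particular $Q=0$, so $\Pi=\Id$ and $g=g'$.
\end{proof}

\section{Analyticity}\label{sec:an}

We now study the reduced equation
\begin{equation}\label{eq:red}
\Ec(g)+\Lc_{W(g)-Z}\,g=0,\qquad Z=\sum_{j=1}^{N}r^jZ_j ,
\end{equation}
in which $Z$ is a given regular vector field, polynomial in $r$.

\begin{proposition}\label{prop:conv}
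Let $g_0$ be a near-horizon metric satisfying \eqref{eq:ein} and \eqref{eq:hyp}. Suppose that the components of $g_0$ and $Z$ are analytic in some analytic atlas on $S$. Then every formal solution $g_0+\sum_{j\geq1}r^ju_j$ of \eqref{eq:red} with smooth coefficients converges near $r=0$, and the components of the sum are analytic in $(r,x)$.
\end{proposition}

The proof uses the following estimate. Write $Ju=((r\partial_r)^p\db^qu)_{p+q\leq2}$ and $J_jw=(j^p\db^qw)_{p+q\leq2}$, so that $J(r^jw)=r^jJ_jw$.

\begin{lemma}\label{lem:ell}
Assume \eqref{eq:hyp} and fix an integer $m\geq0$. There are $j_0$ and $C$ such that, for $j\geq j_0$, the operators $\Pc_j$ and $\Vc_j$ are invertible and
\[
\|J_jw\|_{H^m(S)}\leq C\|\Pc_jw\|_{H^m(S)}.
\]
\end{lemma}

\begin{proof}
Let $L_j=j^2g_0^{00}+2jg_0^{0a}\db_a+\Db$. Since $2\langle g_0^{0a}\db_aw,w\rangle=g_0^{0a}\db_a|w|^2$, integration by parts gives
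\[
-\int_S\langle L_jw,w\rangle\geq(\delta j^2-Cj)\|w\|_{L^2}^2+\|\db w\|_{L^2}^2
\]
for some $\delta>0$. For large $j$, it follows that $j^2\|w\|_{L^2}+j\|\db w\|_{L^2}\leq C\|L_jw\|_{L^2}$. The elliptic estimate for $\Db$ then gives $\|J_jw\|_{L^2}\leq C\|L_jw\|_{L^2}$.

We apply this to $\db^qw$ for $1\leq q\leq m$. The commutator $[L_j,\db^q]w$ is bounded in $L^2$ by $C\|J_jw\|_{H^{q-1}}$, so by induction $\|J_jw\|_{H^m}\leq C\|L_jw\|_{H^m}$.

By \eqref{eq:box}, $\Pc_jw$ and $\Vc_jw$ differ from $L_jw$ by terms whose $H^m$-norm is at most $Cj^{-1}\|J_jw\|_{H^m}$. These can be absorbed for large $j$. Both operators are then injective, and they have index zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:an}, assuming Proposition \ref{prop:conv}}
We begin with the horizon data for $\Gamma=1$. The contracted Bianchi identity applied to \eqref{eq:nh} gives
\[
\Db h_0+\Rc(\gamma_0)h_0=\dv(h_0\otimes h_0)-\tfrac12d|h_0|^2 .
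\]
In harmonic coordinates for $\gamma_0$, this equation and the first equation of \eqref{eq:nh} form an analytic system for $(\gamma_0,h_0)$. Its principal symbol is triangular, with nonzero multiples of $|\zeta|^2$ on the diagonal. By Morrey's theorem \cite{Mo}, $C^3$ solutions of analytic second-order elliptic systems are analytic. So, as in \cite{DK}, the harmonic charts form an analytic atlas in which $\gamma_0$, $h_0$ and $F_0$ are analytic.

Eigensections of $\Db$ are then analytic, and hence analytic sections are dense among smooth ones. In particular, we may choose $\Gamma$ analytic and such that \eqref{eq:hyp} holds. The corresponding $g_0$ has analytic components.

Next we fix the gauge, one order at a time. Put $g^{(0)}=g$ and $g^{(j)}=\Phi_j^*g^{(j-1)}$, where $\Phi_j\in\Gc_j$ has a leading part $r^j\xi_j$ to be chosen. We have $W(g)=O(r)$, and by \eqref{eq:gauge} and \eqref{eq:lin},
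\[
W(g^{(j)})=W(g^{(j-1)})+r^j\Vc_j\xi_j+O(r^{j+1}).
\]
The range of $\Vc_j$ is closed and has finite codimension, so by density it has a complement consisting of analytic sections. We can therefore choose $\xi_j$ to make the coefficient $Z_j$ of $r^j$ in $W(g^{(j)})$ analytic. For $j\geq j_0$, Lemma \ref{lem:ell} allows us to take $Z_j=0$.

Since $g^{(j)}-g^{(j-1)}=O(r^j)$, the Taylor series of the $g^{(j)}$ stabilize. Their limit is a formal metric with $\Ec=0$ and $W=Z=\sum_{j<j_0}r^jZ_j$, so it solves \eqref{eq:red}. By Proposition \ref{prop:conv}, it converges to a regular metric $g^*$ with analytic components. The tensor $\Ec(g^*)$ is analytic and has zero Taylor series, so it vanishes.

Each $g^{(j)}$ is a smooth metric in the coordinates $(v,r,x)$. Hence $g^*(T_0,T_0)=O(r^2)$, and $g^*(T_0,X)=O(r)$ for $X\in TS$. It follows that the coordinate components of $g^*$ are analytic across $r=0$. They are nondegenerate because $\theta^0\wedge\theta^1=dr\wedge dv$. Thus $g^*$ is an analytic solution of \eqref{eq:ein}, with $\{r=0\}$ as a degenerate horizon for $\partial_v$.

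Finally, put $g^*$ and the $g^{(j)}$ in normal form with respect to $\{v=r=0\}$ and $\Gamma$. For $j\geq2$, the map $\Phi_j$ fixes $\Hc$ pointwise and preserves $K$. So all of the $g^{(j)}$ with $j\geq1$ have the same normal form. By the geodesic equation, each Taylor coefficient of a normal form depends on only finitely many Taylor coefficients of the original metric. The normal forms of $g^*$ and $g^{(1)}$ therefore agree to infinite order. Their near-horizon metric is $g_0$, so Theorem \ref{thm:uc} shows that they are equal. Hence $g$ is equivalent to $g^*$. \qed

\subsection{Convergence of formal solutions}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
Put $u=g-g_0$. As usual for the reduced Einstein equations, the second-order part of \eqref{eq:red} is the scalar operator $g^{\mu\nu}\nabla^{g_0}_\mu\nabla^{g_0}_\nu$ applied to $u$. By \eqref{eq:lin}, the equation can be written
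\begin{equation}\label{eq:N}
\Pc u=\Nc(r,x,Ju).
\end{equation}
Here $\Nc(r,x,w)$ is analytic near $r=0$, $w=0$, and $\Nc=O(|r|+|w|^2)$.

Fix $m>n/2+3$, so that $H^m(S)$ is an algebra contained in $C^3(S)$. Consider the formal series
\[
\mu(r)=\sum_{j\geq1}\|J_ju_j\|_{H^m}\,r^j .
\]
By the Cauchy estimates, the part of $\Nc$ of degree $p$ in $(r,w)$ defines a $p$-linear map into $H^m$ of norm at most $C^p$. Apply Lemma \ref{lem:ell} to the coefficient of $r^j$ in \eqref{eq:N} for each $j\geq j_0$. After increasing $C$, we obtain the coefficientwise inequality
\begin{equation}\label{eq:maj}
\mu\ll B(r)+\sum_{p\geq2}C^p(r+\mu)^p .
\end{equation}
Here $B$ is a polynomial with nonnegative coefficients and $B(0)=0$, which accounts for the orders below $j_0$ and for the linear part of $\Nc$.

By the analytic implicit function theorem, the corresponding equation has a convergent solution $\hat\mu(r)$ with $\hat\mu(0)=0$. The coefficient of $r^j$ on the right of \eqref{eq:maj} is a polynomial, with nonnegative coefficients, in the coefficients of $\mu$ of order less than $j$. By induction, $\mu\ll\hat\mu$. So $u$ is holomorphic on a disc about $r=0$, with values in $H^{m+2}(S)$, and it solves \eqref{eq:N} there.

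It remains to prove analyticity in $x$. Restrict $u$ to a small circle $r=\varepsilon e^{i\vartheta}$, on which $r\partial_r=-i\partial_\vartheta$. We obtain a $C^3$ solution of an analytic system on $\mathbb S^1\times S$. The principal symbol at the covector $p\,d\vartheta+\zeta$ is multiplication by
\[
g^{00}p^2+2ip\,g^{0a}\zeta_a-g^{ab}\zeta_a\zeta_b .
\]
Its real part is $g_0^{00}p^2-|\zeta|^2+O(\varepsilon)(p^2+|\zeta|^2)$. By \eqref{eq:hyp}, this is negative for $(p,\zeta)\neq0$ when $\varepsilon$ is small. The system for the real and imaginary parts of $u$ is thus elliptic, and \cite{Mo} shows that $u$ is analytic in $(\vartheta,x)$.

By compactness of the circle, $u$ extends holomorphically in $x$ to a complex neighborhood of each point of $S$, uniformly in $\vartheta$. Cauchy's integral formula in $r$ now shows that $u$ is jointly analytic for $|r|<\varepsilon$.
\end{proof}

\section{The resonant case}\label{sec:res}

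\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $g_0=\hat g_0$, which is analytic in the harmonic atlas of $\gamma_0$. Let $j$ be the largest resonance, and let $\sigma$ be as in Definition \ref{def:res}.

We first construct the solution. By Lemma \ref{lem:ind}, $\Pc_j\sigma=0$, and $\Pc_i$ and $\Vc_i$ are invertible for all $i>j$. Take $Z=0$, so that $\Nc=O(|w|^2)$ in \eqref{eq:N}. We can then solve \eqref{eq:N} recursively for a formal series
\[
g=g_0+r^j\sigma+O(r^{j+1}),
\]
and this series converges by Proposition \ref{prop:conv}.

The contracted Bianchi identity applied to \eqref{eq:red} gives
\[
\Box_gW+\Rc(g)W=0,\qquad W=W(g).
\]
Since $\beta(r^j\sigma)=0$, we have $W=O(r^{j+1})$. A first nonzero Taylor coefficient of $W$ would lie in the kernel of $\Vc_i$ for some $i>j$, which is impossible. Hence $W=0$ by analyticity, and $g$ solves \eqref{eq:ein}. Also $g(T_0,T_0)=O(r^2)$, and $g(T_0,X)=O(r)$ for $X\in TS$. As in Section \ref{sec:an}, $g$ is therefore an analytic spacetime metric with a degenerate horizon at $r=0$. Its near-horizon metric is $g_0$.

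Suppose now that $\Phi^*g=\hat g_c$ for some equivalence $\Phi$. The map induced on $S$ is an isometry of $\gamma_0$. After composing $\Phi$ with an isometry of $\hat g_c$, we may assume that $\Phi\in\Gc_1$ and that the function $\xi^1$ in its leading part has mean zero. At order one, the components of \eqref{eq:gauge} tangent to $S$ read
\[
2c\gamma_0=\delta_{j1}\,\sigma+\Lc_{\xi'}\gamma_0 .
\]
Integrating the trace gives $c=0$, so $\Phi^*g=g_0$.

We claim that $\Phi\in\Gc_j$. Suppose that $\Phi\in\Gc_i$ with $i<j$, and let $r^i\xi$ be its leading part. Then \eqref{eq:gauge} gives $\Lc_{r^i\xi}g_0=0$, and so $\Vc_i\xi=0$ by \eqref{eq:lin}. If $i\geq2$, this forces $\xi=0$. If $i=1$, Lemma \ref{lem:ind} shows that $\xi'=0$ and that $\xi^0,\xi^1$ are constant. Then $\xi^1=0$ by our normalization, and $\xi^0=0$ because $r^2\partial_r$ is not a Killing field of $g_2$. In either case $\Phi\in\Gc_{i+1}$, which proves the claim.

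At order $j$, equation \eqref{eq:gauge} now gives $\sigma+\Lc_{\xi'}\gamma_0=0$. A divergence-free tensor is $L^2$-orthogonal to every Lie derivative of the metric, so $\sigma=0$. This contradiction shows that $g$ is equivalent to no $\hat g_c$.
\end{proof}

\end{document}
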